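\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Past}{\mathcal{P}^-}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}

\title[Monotone bounds for entropy of stationary $\Z^d$ MRFs]
{Monotone bounds for entropy of stationary $\Z^d$ Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marcus and Pavlov that, under strong
spatial mixing, one can compute converging upper and lower bounds on the entropy
of a stationary $\Z^d$ Gibbs measure, in polynomial time when $d=2$. Both bounds
come from one formula that is increasing in single-site conditional
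probabilities. Accuracy $\epsilon$ is reached in time
$e^{O((\log(1/\epsilon))^{d-1})}$, which improves the original exponent
$(d-1)^2$ for $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of a stationary $\Z^d$ Markov random field (MRF) is rarely known in
closed form, so one looks for bounds that can be computed quickly. Gamarnik and
Katz~\cite{GK}, building on Weitz~\cite{Weitz}, obtained such approximations from
strong spatial mixing (SSM) together with further assumptions. Marcus and
Pavlov~\cite[Corollary 4.7]{MP} proved that SSM of a nearest-neighbor Gibbs
specification is enough by itself: without knowing the mixing constants, one can
compute upper and lower bounds on the entropy that differ by $e^{-\Omega(n)}$ in
time $e^{O(n^{(d-1)^2})}$. Later work~\cite{MP2,Br} reached time $e^{O(n^{d-1})}$
for pressure, by means of representation theorems which assume more about the
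support of the measure.

The proof in~\cite{MP} has two stages. The entropy is first trapped between two
conditional entropies, which are shown to be close. Each of these is then
approximated inside a much larger cube. The second stage uses a version of SSM for
sets of sites, separate estimates for marginal and conditional probabilities, a
case analysis at the maximum of $-t\log t$, and a search for the size of the larger
cube.

In this paper we replace both stages by one substitution. The function
$g(t)=t-t\log t$ is increasing on $[0,1]$, and a probability vector $p$ has entropy
$\sum_a g(p_a)-1$. By the chain rule, conditional entropy is therefore given by an
expression that is \emph{increasing} in single-site conditional probabilities.
Replacing each of these by its least, or greatest, value over the boundary
conditions of a cube gives a lower, or upper, bound, and SSM shows directly that
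the two are close (Theorem~\ref{bounds}). Transfer matrices evaluate them in time
$e^{O(n^{d-1})}$ (Theorem~\ref{main}). The results of~\cite{MP} on general MRF's,
on other conditioning sets and on pressure follow from the same estimates.

The ideas of inserting extremes over boundary conditions into a conditional entropy,
and of computing them by transfer matrices, are taken from~\cite{MP}. Multiplying
single-site estimates along an ordering of sites is standard
(see~\cite{Weitz,GK} and~\cite[Lemma 4.4]{MP}), as is the fact that such errors add
up in total variation. The minima $p^-$ below, and the bound on the mass they miss,
appear in the perfect sampling algorithm of Anand and Jerrum~\cite[Section 4]{AJ}.
Our contribution is the monotone formula~\eqref{formula} which combines these
ingredients. For entropy, we quote only the classical Theorem~\ref{past}.

\section{Background}

Fix $d\ge2$ and a finite {\bf alphabet} $\A$ with $q$ letters. Sites of $\Z^d$ are
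adjacent if their $L^1$ distance is $1$, and the {\bf boundary} $\partial S$ consists
of the sites outside $S$ with a neighbor in $S$. Let $B_n=[-n,n]^d\cap\Z^d$. A
{\bf configuration} on $S$ is an element of $\A^S$; we allow $S=\varnothing$. We write
$x|_W$ for restriction, $xy$ for concatenation, and $a^u$ for the letter $a$ placed at
the site $u$. Inside a measure, a configuration stands for the event that it occurs.
Logarithms are natural, and $0\log0=0$. A quantity is $e^{-\Omega(n)}$ if it is at
most $e^{-cn}$ for some $c>0$ and all large $n$.

\begin{definition}
A probability measure $\mu$ on $\A^{\Z^d}$ is an {\bf MRF} if
$\mu(x\mid y)=\mu(x\mid y|_{\partial S})$ whenever $S,T$ are finite,
$\partial S\subseteq T\subseteq\Z^d\setminus S$, $x\in\A^S$, $y\in\A^T$ and $\mu(y)>0$.
It is {\bf stationary} if it is invariant under translations.
\end{definition}

The next definition lets us treat MRF's and Gibbs measures together.

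\begin{definition}
A {\bf specification} $\Lambda$ names, for each finite $V$, certain
$\delta\in\A^{\partial V}$ as {\bf $V$-admissible}, and assigns to each of them a
probability measure $\Lambda^\delta$ on $\A^V$. An MRF $\mu$ {\bf follows} $\Lambda$ if
every $\delta\in\A^{\partial V}$ with $\mu(\delta)>0$ is $V$-admissible and satisfies
$\mu(x\mid\delta)=\Lambda^\delta(x)$ for all $x\in\A^V$.
\end{definition}

\begin{definition}
A specification satisfies {\bf SSM} if there are $C,\alpha>0$ with the following
property. Let $V$ be finite, $u\in V$, $W\subseteq V$ and $a\in\A$. Let $\delta,\eta$ be
$V$-admissible, and let $w,w'\in\A^W$ have $\Lambda^\delta(w),\Lambda^\eta(w')>0$. Then
\[
\big|\Lambda^\delta(a^u\mid w)-\Lambda^\eta(a^u\mid w')\big|\le Ce^{-\alpha r},
\]
where $r$ is the distance from $u$ to the sites at which $\delta w$ and $\eta w'$ differ.
\end{definition}

Every MRF follows its own specification, in which the admissible $\delta$ are those of
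positive measure and $\Lambda^\delta=\mu(\cdot\mid\delta)$. An MRF is said to satisfy SSM
when this specification does. These are the notions of SSM used in~\cite{MP}.

For a finite set $T$ not containing the origin $\zero$, the {\bf conditional entropy} of
the origin given $T$ is
\[
H_\mu(\zero\mid T)=-\sum_{x\in\A^T:\ \mu(x)>0}\mu(x)
\sum_{a\in\A}\mu(a^\zero\mid x)\log\mu(a^\zero\mid x).
\]
It decreases as $T$ grows. For infinite $K\not\ni\zero$, one defines $H_\mu(\zero\mid K)$
as the limit along finite sets $T$ increasing to $K$. The {\bf entropy} of a stationary
measure is
\[
h(\mu)=\lim_{n\to\infty}\frac{-1}{|B_n|}\sum_{x\in\A^{B_n}}\mu(x)\log\mu(x).
\]
Let $\Past$ be the {\bf lexicographic past}, the set of nonzero sites whose first nonzero
coordinate is negative.

\begin{theorem}[{\cite[Equation 15.18]{Georgii}}]\label{past}
Every stationary probability measure $\mu$ on $\A^{\Z^d}$ has
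$h(\mu)=H_\mu(\zero\mid\Past)$.
\end{theorem}

\section{Monotone entropy bounds for MRF's}

Throughout this section, $\mu$ is an MRF which follows a specification $\Lambda$
satisfying SSM. Fix $n\ge1$ and put $\theta=Ce^{-\alpha n}$.

Let $u$ be a site, let $w$ be a configuration on a finite set $W\not\ni u$, and let
$V=u+B_n$. Define $p^-_u(a\mid w)$ and $p^+_u(a\mid w)$ to be the minimum and maximum of
\[
\Lambda^\delta\big(a^u\mid w|_{W\cap V}\big)
\]
over all $V$-admissible $\delta$ with $\Lambda^\delta(w|_{W\cap V})>0$. If there is no such
$\delta$, set both equal to $0$. In either case,
\begin{equation}\label{close}
0\le p^+_u(a\mid w)-p^-_u(a\mid w)\le\theta
\qquad\text{and}\qquad
\sum_{a\in\A}p^-_u(a\mid w)\le1.
\end{equation}
The bound by $\theta$ is our only use of SSM.

\begin{lemma}\label{average}
Let $T\not\ni u$ be finite, let $V=u+B_n$, and suppose that
$V\cap\partial(V\setminus T)\subseteq W\subseteq T$ (for instance, $W=T$). If $x\in\A^T$ and
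$\mu(x)>0$, then
\[
p^-_u(a\mid x|_W)\le\mu(a^u\mid x)\le p^+_u(a\mid x|_W).
\]
\end{lemma}

\begin{proof}
The middle term is an average of the numbers $\mu(a^u\mid x,\delta)$ over the
$\delta\in\A^{\partial V}$ with $\mu(x,\delta)>0$. Each such $\delta$ is admissible and has
$\Lambda^\delta(x|_{W\cap V})>0$. The set $V\setminus T$ contains $u$, and its boundary lies
in $(W\cap V)\cup\partial V$. So the MRF property gives
\[
\mu(a^u\mid x,\delta)=\mu\big(a^u\mid x|_{W\cap V},\delta\big)
=\Lambda^\delta\big(a^u\mid x|_{W\cap V}\big).\qedhere
\]
\end{proof}

Let $g(t)=t-t\log t$. Since $g'(t)=-\log t$, the function $g$ is increasing and concave on
$[0,1]$, with $g(0)=0$ and $g(1)=1$.

Given any $K\subseteq\Z^d\setminus\{\zero\}$, let
\[
J=B_n\cap\partial(B_n\setminus K)
\]
be the set of sites of $K\cap B_n$ with a neighbor in $B_n\setminus K$. List these sites
lexicographically as $u_1,\dots,u_k$. For $w=w_1\cdots w_k\in\A^J$, with $w_i$ at $u_i$, put
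\[
m^\pm(w)=\prod_{i=1}^k p^\pm_{u_i}(w_i\mid w_1\cdots w_{i-1}),
\qquad
G^\pm(w)=\sum_{a\in\A}g\big(p^\pm_\zero(a\mid w)\big).
\]
Our bounds are
\begin{equation}\label{formula}
H^\pm_n(K)=-1+\sum_{w\in\A^J}m^\pm(w)\,G^\pm(w).
\end{equation}

\begin{theorem}\label{bounds}
For every $K\subseteq\Z^d\setminus\{\zero\}$ and $n\ge1$,
\[
H^-_n(K)\le H_\mu(\zero\mid K)\le H^+_n(K).
\]
Moreover, $H^+_n(K)-H^-_n(K)=e^{-\Omega(n)}$, uniformly in $K$.
\end{theorem}

\begin{proof}
The chain rule and Lemma~\ref{average}, with $W=T=\{u_1,\dots,u_{i-1}\}$, give
\begin{equation}\label{chain}
m^-(w)\le\mu(w)\le m^+(w).
\end{equation}
(If $\mu(w)=0$, the shortest prefix of $w$ of measure zero gives a zero factor in
$m^-(w)$.) Now let $T$ be finite with $K\cap B_n\subseteq T\subseteq K$. Then
\[
1+H_\mu(\zero\mid T)=\sum_{x\in\A^T:\ \mu(x)>0}\mu(x)\sum_{a\in\A}g\big(\mu(a^\zero\mid x)\big).
\]
As $g$ is increasing, Lemma~\ref{average} with $W=J$ puts the inner sum between
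$G^-(x|_J)$ and $G^+(x|_J)$. Hence
\[
\sum_w\mu(w)G^-(w)\le1+H_\mu(\zero\mid T)\le\sum_w\mu(w)G^+(w).
\]
Since $G^\pm\ge0$, the first claim follows by applying~\eqref{chain} and letting $T$
increase to $K$.

For the second claim, take $n$ so large that $|B_n|q\theta\le1$; in particular
$kq\theta\le1$. By~\eqref{close}, every prefix $v=w_1\cdots w_{i-1}$ has
$\sum_a p^+_{u_i}(a\mid v)\le1+q\theta$. If the first $i-1$ factors of $m^-$ are nonzero,
then $\mu(v)>0$ as in~\eqref{chain}, and so $\sum_a p^-_{u_i}(a\mid v)\ge1-q\theta$ by
Lemma~\ref{average} and~\eqref{close}. Summing over $w_k,w_{k-1},\dots,w_1$ in turn, we get
\begin{equation}\label{mass}
\sum_w m^+(w)-\sum_w m^-(w)\le(1+q\theta)^k-(1-q\theta)^k\le3kq\theta.
\end{equation}
Concavity and $g(0)=0$ give $g(t)-g(s)\le g(t-s)$ for $0\le s\le t\le1$, so
$G^+-G^-\le q\,g(\theta)$ by~\eqref{close}. Also $G^+\le q$ and $\sum_w m^-(w)\le1$. Therefore
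\[
H^+_n(K)-H^-_n(K)=\sum_w(m^+-m^-)\,G^++\sum_w m^-\,(G^+-G^-)
\le3kq^2\theta+q\,g(\theta).
\]
This is $e^{-\Omega(n)}$, because $k\le(2n+1)^d$ and $\theta=Ce^{-\alpha n}$.
\end{proof}

\begin{remark}
Put $S_n=B_n\setminus\Past$ and $U_n=B_n\cap\partial S_n$. The three choices $K=\Past$,
$K=U_n$ and $K=\partial S_n$ all give $J=U_n$, and hence the same bounds~\eqref{formula}.
So for any stationary MRF satisfying SSM, the numbers $h(\mu)$, $H_\mu(\zero\mid U_n)$ and
$H_\mu(\zero\mid\partial S_n)$ lie in one interval of length $e^{-\Omega(n)}$. This
recovers~\cite[Theorem 3.2]{MP}.
\end{remark}

\section{Computation of the bounds for stationary Gibbs measures}

Fix weights $\gamma:\A\to(0,\infty)$ and $\beta_1,\dots,\beta_d:\A^2\to[0,\infty)$. The weight
of a configuration $x$ on a finite set $S$ is
\[
I(x)=\prod_{v\in S}\gamma(x_v)\ \prod_{i=1}^d\ \prod_{v:\ v,\,v+e_i\in S}\beta_i(x_v,x_{v+e_i}).
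\]

\begin{definition}
In the {\bf Gibbs specification} for these weights, $\delta\in\A^{\partial V}$ is
$V$-admissible if $I(x\delta)>0$ for some $x\in\A^V$, and then $\Lambda^\delta(x)$ is
proportional to $I(x\delta)$. A {\bf stationary Gibbs measure} is a stationary MRF which
follows a Gibbs specification.
\end{definition}

We can now state the main theorem. Part (i) is~\cite[Corollary 4.7]{MP} with $d-1$ in place
of $(d-1)^2$, and part (ii) is~\cite[Theorem 4.5]{MP}.

\begin{theorem}\label{main}
Suppose that a Gibbs specification satisfies SSM, and let $\mu$ be a stationary Gibbs measure
for it. There are algorithms, not using the values of $C$ and $\alpha$, which on input $n$
compute the following.
\begin{enumerate}
\item[(i)] Upper and lower bounds on $h(\mu)$ that differ by $e^{-\Omega(n)}$, in time
$e^{O(n^{d-1})}$.
\item[(ii)] Given sets $K_n\subseteq B_n\setminus\{\zero\}$ with $|K_n|=O(n^{d-1})$, upper and
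lower bounds on $H_\mu(\zero\mid K_n)$ that differ by at most $e^{-n^{d-1}}$, in time
$e^{O(n^{(d-1)^2})}$.
\end{enumerate}
\end{theorem}

Running (i) for $n=1,2,\dots$ until the bounds are within $\epsilon$ takes time
$e^{O((\log(1/\epsilon))^{d-1})}$, which is polynomial in $1/\epsilon$ when $d=2$.

\begin{remark}
As in~\cite{MP}, the weights are regarded as given: we know which ones vanish, and have the
others to any precision at no cost. We count arithmetic operations, comparisons and
logarithms; for rounding, see Remark~\ref{rounding}. The stated times are for $d\ge2$. When
$d=1$, the same algorithms run in time polynomial in $n$.
\end{remark}

All that remains is to evaluate~\eqref{formula}.

\begin{lemma}\label{cost}
For a Gibbs specification, $H^\pm_n(K)$ can be computed from $n$ and $J$ in time
$e^{O(n^{d-1}+k)}$, where $k=|J|$.
\end{lemma}

\begin{proof}
Formula~\eqref{formula} calls for at most $q^k(k+q)$ values of each of $p^+$ and $p^-$, so it
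suffices to compute one such value in time $e^{O(n^{d-1})}$.

Let $V=u+B_n$, let $\delta\in\A^{\partial V}$, and let $w$ be a configuration on a subset of
$V$. Let $Z^\delta(w)$ be the sum of $I(x\delta)$ over all $x\in\A^V$ extending $w$. Cut $x$
into slices $x^1,\dots,x^{2n+1}$ according to the first coordinate. With $\delta$ fixed, each
factor of $I(x\delta)$, and each constraint $x_v=w_v$, involves at most two consecutive slices.
Grouping them accordingly, we can write
\[
I(x\delta)\,\mathbf{1}[x\text{ extends }w]=\prod_{j=1}^{2n}M_j(x^j,x^{j+1}),
\]
where each $M_j$ is a square matrix of order $q^{(2n+1)^{d-1}}$ whose entries are products of
$O(n^d)$ known factors. Then $Z^\delta(w)$ is the sum of the entries of $M_1\cdots M_{2n}$, and
is found in time $e^{O(n^{d-1})}$.

Finally, $p^\pm_u(a\mid w)$ are the extreme values of $Z^\delta(wa^u)/Z^\delta(w)$ over the
$\delta$ with $Z^\delta(w)>0$ (or $0$ if there are none), and there are only
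$q^{|\partial V|}=e^{O(n^{d-1})}$ configurations $\delta$ to try.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Output $H^\pm_n(\Past)$. By Theorems~\ref{past} and~\ref{bounds}, these are bounds on
$h(\mu)$ that differ by $e^{-\Omega(n)}$. A site of $\Past$ with a neighbor outside $\Past$ has
first coordinate $-1$ or $0$. Hence $k\le2(2n+1)^{d-1}$, and Lemma~\ref{cost} gives the time.

(ii) Compute $H^\pm_r(K_n)$ for $r=1,2,\dots$ until the two differ by at most $e^{-n^{d-1}}$.
Theorem~\ref{bounds} is uniform in $K$, so this happens for some $r=O(n^{d-1})$. Since
$k\le|K_n|$ at every step, the total time is $e^{O(r^{d-1}+n^{d-1})}=e^{O(n^{(d-1)^2})}$.
\end{proof}

\begin{remark}\label{rounding}
Finite precision is enough. Each $Z^\delta(w)$ is a polynomial of degree $O(n^d)$ in the weights,
with nonnegative coefficients. So keeping $n$ significant bits of each weight changes $p^\pm$ by
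at most an explicit factor $1+O(n^d2^{-n})$. Move $p^-$ down and $p^+$ up (not beyond $1$) by this
factor, and round outward when evaluating~\eqref{formula}. The bounds stay valid by monotonicity,
and the gap is estimated as before with $\theta+O(n^d2^{-n})$ in place of $\theta$.
\end{remark}

We finish with pressure. Let $X$ be the set of $x\in\A^{\Z^d}$ with $\beta_i(x_v,x_{v+e_i})>0$ for
all $v$ and $i$, and assume that $X\ne\varnothing$. For $x\in X$, put
$f(x)=\log\gamma(x_\zero)+\sum_i\log\beta_i(x_\zero,x_{e_i})$. The {\bf pressure} $P(f)$ is the
supremum of $h(\nu)+\int f\,d\nu$ over stationary probability measures $\nu$ on $X$. It is classical
that the supremum is attained, and that any measure attaining it is a Gibbs measure for the weights
$\gamma,\beta_i$ \cite[Chapters 3 and 4]{Ruelle}. The next result sharpens~\cite[Corollary 4.13]{MP}
in the same way.

\begin{corollary}
If the Gibbs specification satisfies SSM, then upper and lower bounds on $P(f)$ that differ by
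$e^{-\Omega(n)}$ can be computed in time $e^{O(n^{d-1})}$.
\end{corollary}

\begin{proof}
Let $\mu$ attain the supremum. Theorem~\ref{main}(i) handles $h(\mu)$. The integral $\int f\,d\mu$ is
a fixed linear combination of the probabilities $\mu(w)$ of configurations on the sets
$\{\zero,e_i\}$. The proofs of~\eqref{chain} and~\eqref{mass} apply with any of these sets in place of
$J$. So for large $n$ the numbers $m^\pm(w)$ enclose $\mu(w)$ to within $6q\theta$, and they are
computed as in Lemma~\ref{cost}.
\end{proof}

\end{document}
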